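\documentclass[aps,pra,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\y}{{\bf y}}
\newcommand{\q}{{\bf q}}
\newcommand{\e}{{\bf e}}
\begin{document}

\title{Low-Lying Excitation Modes of Trapped Dipolar Fermi Gases\\ Beyond the Scaling Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collective modes of a three-dimensional dipolar Fermi gas with Hartree-Fock mean field have so far been followed from the collisionless to the hydrodynamic regime only within a scaling ansatz. We remove this ansatz. From the linearized Boltzmann-Vlasov equation with relaxation time $\tau$ we derive an exact dispersion relation for any temperature, harmonic trap, orientation of the dipoles, and stable coupling. It consists of a generalization of the known scaling determinant and a memory term of second order in the interaction, so that the ansatz is exact at first order. At zero temperature we obtain the complete second order as a series of finite algebraic problems. We evaluate it for the monopole mode in a spherical trap of frequency $\omega$, where the ansatz fails qualitatively. It predicts no damping at this order, whereas the actual rate lies between $4.0\times10^{-4}g^2\omega^2\tau$ and $9.9\times10^{-4}g^2\omega^2\tau$ for every $\tau$, with $g$ the ratio of the dipolar to the Fermi energy. The damping thus keeps growing on the collisionless side of the crossover.
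\end{abstract}
\maketitle

\section{Introduction}

Degenerate Fermi gases with a sizable dipole-dipole interaction (DDI) are available with magnetic atoms \cite{Dy,Er} and with polar molecules \cite{Biswas,Lin}. The deformation of the Fermi surface by the exchange energy \cite{Miyakawa} has been seen in both systems \cite{Er,Biswas}. Microwave dressing even makes the interaction biaxial, and collective oscillations have been proposed as the next probe of such samples \cite{Biswas}.

These oscillations were first calculated separately in the collisionless (CL) \cite{Sogo,Zhang,Abad} and the hydrodynamic (HD) regime \cite{Lima,Abad}. W\"achtler, Lima, and Pelster \cite{WLP} connected the two by adapting the relaxation-time method of Ref.~\cite{Pedri}. Their determinant gives the frequency and the damping of the monopole mode and of two quadrupole modes for any relaxation time. It assumes zero temperature, dipoles along a trap axis, and a distribution which is at all times a rescaled ellipsoid in phase space. Later work used ellipsoids to describe the free expansion and the ground state of tilted dipoles \cite{Veljic}, and treated the viscous damping of nondegenerate dipolar gases \cite{Wang}.

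The error of the scaling ansatz for this system has, to our knowledge, not been determined. For contact interactions, sum rules are known to reproduce the weak-coupling frequencies \cite{Bruun}, but higher phase-space moments change the damping noticeably \cite{Lepers}. The closest study beyond the ansatz is that of Babadi and Demler \cite{Babadi}, who solved a truncated moment hierarchy numerically for quasi-two-dimensional dipoles. A sensitive test is the monopole mode in a spherical trap, which is undamped for any collision rate in the absence of a mean field \cite{GZDS,Lobser}. Its shift and damping measure the breaking of scale invariance \cite{PR,Moroz,Chafin}.

Here we treat the kinetic model of Ref.~\cite{WLP} without an ansatz. Section~\ref{sec:bv} states the model, and Section~\ref{sec:eq} describes its equilibrium. In Section~\ref{sec:modes} we use the projection method of Mori \cite{Mori} to derive the exact dispersion relation (\ref{main}), which covers scissors modes, arbitrary dipolar tensors, and finite temperatures. We show that the determinant of Ref.~\cite{WLP} is correct to first order in the DDI and determine the second order at zero temperature for any trap. For the monopole mode in a spherical trap this leads to the damping law (\ref{bounds})--(\ref{explicit}), which is entirely absent from the scaling theory. Section~\ref{sec:con} concludes, and two appendices contain the required integrals.

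\section{Boltzmann-Vlasov Equation}\label{sec:bv}

We set $\hbar$, $k_B$, and the particle mass equal to one. An integral sign without a measure stands for $\int d^3x\,d^3p/(2\pi)^3$. The distribution $f(\x,\p,t)$ obeys
\begin{equation}
\partial_t f=\{\varepsilon,f\}-\frac{f-f^{\rm le}}{\tau},\qquad
\varepsilon=h+\Phi,\qquad h=\frac12\left(p^2+\x\cdot\omega^2\x\right),
\label{bv}
\end{equation}
where $\{a,b\}=\nabla_xa\cdot\nabla_pb-\nabla_pa\cdot\nabla_xb$ and $\omega={\rm diag}(\omega_x,\omega_y,\omega_z)$. The mean field $\Phi=\Phi_H+\Phi_F$ consists of the Hartree and Fock terms
\begin{equation}
\Phi_H=\int\frac{d^3k}{(2\pi)^3}\tilde V({\bf k})\tilde n({\bf k})e^{i{\bf k}\cdot\x},\qquad
\Phi_F=-\int\frac{d^3p'}{(2\pi)^3}\tilde V(\p-\p')f(\x,\p'),\qquad
\tilde V({\bf k})=\hat{\bf k}\cdot{\sf C}\hat{\bf k},
\end{equation}
with $\tilde n$ the Fourier transform of the density $n$. The interaction energy is $W=W_H+W_F=\frac12\int\Phi f$. The matrix ${\sf C}$ is symmetric and traceless, but otherwise arbitrary. Dipoles along a unit vector ${\bf d}$ have ${\sf C}=C_{\rm dd}({\bf d}{\bf d}^T-1/3)$.

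The local equilibrium $f^{\rm le}$ is a drifting Fermi distribution with its own self-consistent exchange field. It has the same local densities of particles, momentum, and kinetic plus exchange energy as $f$. At $T=0$ it is the local Hartree-Fock ground state with the density and current of $f$. This is the prescription of Ref.~\cite{WLP}, except that we do not restrict it to ellipsoids.

We measure the interaction by
\begin{equation}
g=\frac{n_c}{E_F}\sqrt{\frac32\tr{\sf C}^2},
\end{equation}
where $n_c$ and $E_F=p_F^2/2$ are the central density and the Fermi energy of the ideal gas at $T=0$. For aligned dipoles $g=C_{\rm dd}n_c/E_F=(4\sqrt2\,6^{1/6}/3\pi)\,\epsilon_{\rm dd}\approx0.81\,\epsilon_{\rm dd}$, with $\epsilon_{\rm dd}$ as in Ref.~\cite{WLP}.

\section{Equilibrium}\label{sec:eq}

Let $f_0$ be the exact self-consistent Fermi distribution, with quasiparticle energy $\varepsilon_0$ and $w=-\partial f_0/\partial\varepsilon_0$. From now on $\Phi$ and $W$ denote equilibrium values. To a perturbation $\delta f$, which induces the mean field $\delta\Phi$, we assign the function $\psi$, and we define a symmetric product by
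\begin{equation}
\psi=\frac{\delta f}{w}+\delta\Phi,\qquad(\delta f_1,\delta f_2)=\int\psi_1\,\delta f_2 .
\label{product}
\end{equation}
This product is the second variation of $E-TS-\mu N$. We assume that the equilibrium is stable, so that it is positive definite. At $T=0$ one has $w=\delta(\varepsilon_0-\mu)$, and $\psi$ is a function on the Fermi surface.

We need the energies of two families of deformed states, labeled by a real $3\times3$ matrix $B$. The first is $f_B=f_0(B^{-1}\x,B^T\p)$. The second has the same densities of particles and entropy as $f_B$, but is in local equilibrium. A change of variables gives
\begin{align}
E_\CL(B)&=\tfrac12\tr(\omega^2BXB^T)+\tfrac12\tr(B^{-T}YB^{-1})+W[V_B],\label{ecl}\\
E_\HD(B)&=\tfrac12\tr(\omega^2BXB^T)+W_H[V_B]+\det B\int d^3x\;{\cal E}(n/\det B),\label{ehd}
\end{align}
where $X=\int\x\x^Tf_0$, $Y=\int\p\p^Tf_0$, and $V_B({\bf k})=\tilde V(B^{-T}{\bf k})/\det B$. The notation $W[V]$, and likewise $\Phi[V]$, means that $\tilde V$ is replaced by $V$ at fixed $f_0$. The function ${\cal E}$ is the kinetic plus exchange energy density of the uniform gas, taken at the local entropy per particle. Both energies are stationary at $B=1$.

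At $T=0$ these quantities can be expanded explicitly in $g$. In the variables $\y=\omega\x/p_F$ and $\q=\p/p_F$, the Fermi surface of the ideal gas is the unit sphere $S^5$ in phase space. There the product (\ref{product}) becomes ${\cal N}_F\langle\psi_1\psi_2\rangle$, where ${\cal N}_F=3N/E_F$ and $\langle\cdot\rangle$ is the average over $S^5$. We call the space of spherical harmonics of degree $m-2$ the shell $m$. The quadratic functions, which underlie the scaling ansatz, form the shell $m=4$ up to a constant. Appendix~\ref{app:pot} shows that for any even function $V$ of the direction of ${\bf k}$ the ideal gas produces the mean field
\begin{equation}
\Phi[V]=n_c\sum_{m=2,4,\ldots}c_m\left\langle V(\omega\e)\,C_{m-2}(\e\cdot\y)+(-1)^{m/2}V(\e)\,C_{m-2}(\e\cdot\q)\right\rangle_\e,\qquad
c_m=\frac{192\,m}{\pi(m^2-1)(m^2-9)(m^2-25)}.
\label{shells}
\end{equation}
Here $C_n$ is the Gegenbauer polynomial of index 2, and $\langle\cdot\rangle_\e$ averages over unit vectors. The two terms are the Hartree and the Fock potential, which remarkably have the same coefficients up to sign.

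The first-order change of the equilibrium is $-w(\Phi-\langle\Phi\rangle)$. Through second order we therefore have
\begin{equation}
W_{H,F}[V]=W^{(1)}_{H,F}[V]-{\cal N}_F\langle\Phi_{H,F}[V]\,\Phi\rangle_c,\qquad
E=E^{(0)}+W^{(1)}-\frac{{\cal N}_F}{2}\langle\Phi^2\rangle_c,\qquad
{\cal E}=\frac35n\varepsilon_F-\frac{n^3\tr{\sf C}^2}{40\,\varepsilon_F}.
\label{static}
\end{equation}
Here $W^{(1)}$ is evaluated with the ideal distribution, the index $c$ denotes a covariance, and $\varepsilon_F=(6\pi^2n)^{2/3}/2$. The last formula is the local version of the second one, with $\Phi_F=-n\tilde V(\p)/2$. The Hellmann-Feynman theorem gives $X=2\,\partial E/\partial\omega^2$. Stationarity of (\ref{ecl}) and (\ref{ehd}) then fixes $Y$ and $\int d^3x\,n\varepsilon_F$. Thus $E_\CL$ and $E_\HD$ are known through order $g^2$.

\section{Low-Lying Excitation Modes}\label{sec:modes}

\subsection{Linearization}

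Since $\delta f=w(\psi-\delta\Phi)$, the linearized streaming terms of (\ref{bv}) combine to $A\,\delta f=\{\psi,f_0\}$. The operator $A$ is antisymmetric, because $\int\psi_1\{\psi_2,f_0\}=\int f_0\{\psi_1,\psi_2\}$. Linearizing $f^{\rm le}$ shows that the local equilibria are the perturbations with $\psi=\alpha(\x)+{\bf u}(\x)\cdot\p+\alpha'(\x)\varepsilon_0$. The matching conditions state that $\delta f-\delta f^{\rm le}$ is orthogonal to all of them. Hence $\delta f^{\rm le}=P\delta f$ with an orthogonal projector $P$, and
\begin{equation}
\partial_t\delta f=L\,\delta f,\qquad L=A-Q/\tau,\qquad Q=1-P .
\end{equation}
We look for solutions proportional to $e^{st}$ with $s=i\Omega$, so that $\Gamma={\rm Im}\,\Omega$ is the damping rate.

In the following we label a perturbation by its function $\psi$ and use two rules. First, $\psi={\bf u}(\x)\cdot\p$ is the local boost $\delta f=-{\bf u}\cdot\nabla_pf_0$, because a boost shifts $\Phi_F$ rigidly and leaves $n$ unchanged. Second, for any function $\chi$ the perturbation $\{\chi,f_0\}$ has $\psi=\{\varepsilon_0,\chi\}+\delta\Phi$, which means
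\begin{equation}
A\chi=\{h,\chi\}+\Phi_\chi,\qquad\Phi_\chi=\{\Phi,\chi\}+\delta\Phi .
\label{rule}
\end{equation}
Here $\Phi_\chi$ is the functional derivative of the rate at which $W$ changes along the Hamiltonian flow of $\chi$. It vanishes if $\chi$ depends on $\x$ only.

A short pulse of the trap frequencies or of the trap axes creates a linear velocity field ${\bf u}=\Lambda\x$. The corresponding perturbation and its time derivative are
\begin{equation}
v_\Lambda=\p\cdot\Lambda\x,\qquad d_\Lambda=Av_\Lambda=\omega^2\x\cdot\Lambda\x-\p\cdot\Lambda\p+\Phi[V_\Lambda],
\label{vd}
\end{equation}
where $V_\Lambda=-\tilde V\tr\Lambda-\Lambda^T{\bf k}\cdot\nabla\tilde V$ is the derivative of $V_B$ along $B=1+\lambda\Lambda$. For a basis $\Lambda_1,\ldots,\Lambda_9$ of real matrices we define
\begin{equation}
M_{ab}=(v_a,v_b)=\tr(\Lambda_aX\Lambda_b^T),\qquad K^\CL_{ab}=(d_a,d_b),\qquad K^\HD_{ab}=(d_a,Pd_b).
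\end{equation}

Let $A'$ be the compression of $A$ to the orthogonal complement of the $v_a$, and let $G=(s-A'+Q/\tau)^{-1}$ on that space. We have $Qv_a=0$. Moreover, $A$ reverses the parity under $\p\to-\p$, while $P$ and $Q$ preserve it, so that $(v_a,d_b)=0$. Eliminating the complement therefore gives the exact response matrix
\begin{equation}
\left(v,(s-L)^{-1}v\right)=s\,M{\cal D}^{-1}M,\qquad{\cal D}_{ab}=s^2M_{ab}+s\,(d_a,Gd_b),
\end{equation}
where the product is extended bilinearly. Now we insert
\begin{equation}
G=G_0+G_0A'G_0+G_0A'GA'G_0,\qquad G_0=(s+Q/\tau)^{-1}=\frac{P+s\tau}{s(1+s\tau)} .
\end{equation}
The second term drops out by parity. Using the antisymmetry of $A'$ in the third, we find that every mode excited by a linear velocity field obeys $\det{\cal D}=0$ with
\begin{equation}
{\cal D}_{ab}(s)=s^2M_{ab}+\frac{K^\HD_{ab}+s\tau K^\CL_{ab}}{1+s\tau}-\frac1s\,(\rho_a,G\rho_b),\qquad
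\rho_a=\frac{\rho^\HD_a+s\tau\rho^\CL_a}{1+s\tau},
\label{main}
\end{equation}
where $\rho_a^\HD=A'Pd_a$ and $\rho_a^\CL=A'd_a$. This is the exact dispersion relation. The nine coordinates comprise three dilations, three shears, and three rotations, so the scissors modes are included. For ${\rm Re}\,s>0$ one has $\|G\|\le1/{\rm Re}\,s$. The last term of (\ref{main}), which we call the memory term, is thus bounded by $\|\rho_a\|\|\rho_b\|/(|s|\,{\rm Re}\,s)$ at any stable coupling.

\subsection{Collisionless and Hydrodynamic Regime}

The matrices $K^\CL$ and $K^\HD$ are the Hessians of (\ref{ecl}) and (\ref{ehd}) at $B=1$. Indeed, $d_\Lambda$ is tangent to the curve $f_{1+\lambda\Lambda}$. This curve conserves $N$ and $S$, so the second derivative of its energy is that of $E-TS-\mu N$, namely $(d_\Lambda,d_\Lambda)$. The second family conserves $N$ and $S$ as well. Its tangent is a local equilibrium with the same first-order densities of particles, momentum, and entropy as $d_\Lambda$, and hence also of energy. It therefore equals $Pd_\Lambda$.

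The scaling theory follows from (\ref{main}) by two approximations. The memory term is dropped, and $f_0$ is replaced by an ellipsoidal distribution $F(\x\cdot X^{-1}\x+\p\cdot Y^{-1}\p)$. We take for $F$ the profile of the ideal gas with the same $N$ and $S$. For such a distribution $|\tilde n({\bf k})|^2$ depends only on ${\bf k}\cdot X{\bf k}$. The autocorrelation of $f_0$ in momentum depends only on ${\bf k}\cdot Y^{-1}{\bf k}$ and has the total weight $n(\x)^2$. The energy is consequently
\begin{equation}
E(X,Y)=\tfrac12\tr(\omega^2X+Y)+J\left\langle\tilde V(X^{-1/2}\e)-\tilde V(Y^{1/2}\e)\right\rangle_\e,\qquad
J=\frac12\int d^3x\,n^2\propto(\det X)^{-1/2},
\label{ell}
\end{equation}
to be minimized locally at fixed $\det(XY)$. Then $E_\CL(B)=E(BXB^T,B^{-T}YB^{-1})$, and $E_\HD(B)$ results from minimizing again over the second argument at fixed determinant.

At $T=0$ one has $J=256\,n(0)N/(315\pi)$. For dipoles along $z$ and diagonal $X,Y$, the angular averages are $-C_{\rm dd}/3$ times the anisotropy functions of Ref.~\cite{WLP}, and (\ref{ell}) is the energy used there. The relaxation equation of that work mixes the HD and CL restoring forces with the weights $1/(1+s\tau)$ and $s\tau/(1+s\tau)$. Its determinant is thus the dilation block of the first two terms of (\ref{main}).

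Neither approximation affects the first order in $g$, at any temperature. For $g=0$, the functions $d_\Lambda$ and $Qd_\Lambda=-\p\cdot\Lambda\p+p^2\tr\Lambda/3$ are quadratic and even in $\p$. The operator $A$ maps them into the span of the $v_a$. Hence $\rho=O(g)$, and the memory term is $O(g^2)$. Furthermore, the variational family contains the ideal equilibrium, so (\ref{ell}) yields $E$ and $X=2\,\partial E/\partial\omega^2$ correctly to first order. The dipolar terms of (\ref{ecl}) and (\ref{ehd}) require only the ideal distribution, and ${\cal E}$ has no first-order correction. The remaining coefficients are fixed by stationarity. Thus $M$, $K^\CL$, and $K^\HD$ are correct to first order.

Here and below, expansions of a root are taken at fixed $\tau$. As usual in perturbation theory, they refer to a simple root $s\neq0$ of the ideal gas at which $G$ is regular. The first-order shift of such a root is linear in ${\sf C}$, and the reflection symmetries of the trap exclude the off-diagonal elements. For tilted dipoles the complex shift therefore obeys
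\begin{equation}
\delta\Omega({\bf d})=\sum_i d_i^2\,\delta\Omega_i,\qquad\sum_i\delta\Omega_i=0,
\end{equation}
where $\delta\Omega_i$ belongs to dipoles along the axis $i$. By (\ref{ell}), the temperature enters at given $\tau$ only through the factor $J/E$.

\subsection{From Collisionless to Hydrodynamic Regime}

We now determine the memory term to order $g^2$ at $T=0$, for any trap, tensor ${\sf C}$, and relaxation time. For this purpose $G$ may be taken from the ideal gas. For a symmetric matrix $S$ we define
\begin{equation}
{\cal L}_S=S\p\cdot\nabla_x-S\omega^2\x\cdot\nabla_p .
\end{equation}
In the variables $(\y,\q)$ this operator generates a rotation of $S^5$, so it preserves each shell. In particular, this holds for $A=-{\cal L}_1$.

The projector $P$ keeps the angular momenta $0$ and $1$ with respect to the direction of $\q$. Since $q^2=1-y^2$, it does not raise the degree of a polynomial. Being symmetric, it then also preserves each shell. Hence $L$ splits into finite matrices $L_m$. The part of the shell $m=4$ that is odd in $\p$ is spanned by the $v_a$, so $\rho$ has components only for $m\ge6$.

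To find $\rho^\CL$ we apply (\ref{rule}) to $d_\Lambda$ from (\ref{vd}). For $\chi=\p\cdot S\p/2$ and the ideal gas, $\{\chi,f_0\}$ is a boost with ${\bf u}=S\omega^2\x$. Thus $\delta\Phi=-{\bf u}\cdot\nabla_p\Phi$ and $\Phi_\chi={\cal L}_S\Phi$. In our case $S=-(\Lambda+\Lambda^T)$.

To find $\rho^\HD$ we note that $Pd_\Lambda$ is the local equilibrium with $\delta n=-\nabla\cdot(n\Lambda\x)$. Its function $\psi$ is ${\cal E}''(n)\delta n+\delta\Phi_H$. With $U=\x\cdot\omega^2\x/2$ and the equilibrium condition ${\cal E}'(n)+U+\Phi_H=\mu$, this becomes
\begin{equation}
Pd_\Lambda=\omega^2\x\cdot\Lambda\x+\Phi_H[V_\Lambda]-\tfrac23(\mu-U-\Phi_H)\tr\Lambda+O(g^2).
\end{equation}
On a function of $\x$ alone, $A$ acts as $-{\cal L}_1$. To first order we obtain
\begin{equation}
\rho^\CL_\Lambda=-\Big[{\cal L}_1\Phi[V_\Lambda]+{\cal L}_{\Lambda+\Lambda^T}\Phi\Big]_{m\ge6},\qquad
\rho^\HD_\Lambda=-{\cal L}_1\Big[\Phi_H[V_\Lambda]+\tfrac23\Phi_H\tr\Lambda\Big]_{m\ge6}.
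\label{rho}
\end{equation}
Their shell components $\rho_{a,m}$ are polynomials given by (\ref{shells}), and
\begin{equation}
(\rho_a,G\rho_b)={\cal N}_F\sum_{m=6,8,\ldots}\left\langle\rho_{a,m}\,(s-L_m)^{-1}\rho_{b,m}\right\rangle+O(g^3).
\label{memory}
\end{equation}
Equations (\ref{static}), (\ref{rho}), and (\ref{memory}) determine the dispersion relation (\ref{main}) completely through second order.

\subsection{Monopole Mode in a Spherical Trap}

For this mode the first-order shift vanishes, so that the second order is the leading effect of the DDI. We set $\omega=1$. Scale invariance of the ideal gas \cite{PR} provides a short route to the root of (\ref{main}).

Both $v=\x\cdot\p$ and $\xi=2x^2-2\varepsilon_0$ are local equilibria. Since $V_\Lambda=-3\tilde V$ for $\Lambda=1$, Eqs.~(\ref{rule}) and (\ref{vd}) give the exact relations
\begin{equation}
Av=\xi-\Phi,\qquad A\xi=-4v .
\end{equation}
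Taking the products of an eigenvector $\delta f$ with $v$ and $\xi$, we find
\begin{equation}
(s^2+4)(v,\delta f)=s\,(\Phi,\delta f).
\end{equation}
To leading order $\Phi$ has angular momentum 2 and is orthogonal to the unperturbed mode $sv+\xi$, so $s^2+4=O(g^2)$. From $(s-L)(sv+\xi)=(s^2+4)v+s\Phi$ it follows that $\delta f=sv+\xi-s\phi+O(g^2)$, where $\phi$ solves the ideal-gas equation
\begin{equation}
(2i-L)\phi=\Phi .
\label{phi}
\end{equation}

Next, $(\Phi,\xi)=(\Phi,Av)+(\Phi,\Phi)$. The first term is the rate of change of $W$ under a dilation, which is $-3W$. The ideal distribution has $W=0$ by isotropy, and its correction $-w\Phi$ gives $W=-(\Phi,\Phi)$. Thus, to order $g^2$ and at any temperature,
\begin{equation}
(s^2+4)(v,v)=4(\Phi,\Phi)-2i(\Phi,\phi),\qquad\Gamma=\frac{{\rm Re}\,(\Phi,\phi)}{2(v,v)} .
\label{mono}
\end{equation}

At $T=0$ we have $(v,v)=3NE_F/4$. Appendix~\ref{app:shell} shows that $\Phi=gE_F\sum_m\sqrt{2\eta_m}\,o_m$, with normalized real harmonics $o_m$ and
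\begin{equation}
\eta_m=\frac{2^{14}\,m^2(m^2-4)}{5\pi^2(m^2-1)^3(m^2-9)^2(m^2-25)^2},\qquad\sum_{m=4,6,\ldots}\eta_m=\frac{7}{1440}.
\label{eta}
\end{equation}
The complex frequency is therefore
\begin{equation}
\Omega=2-\frac{7g^2}{180}+4ig^2\sum_{m=4,6,\ldots}\eta_mR_m+O(g^3),\qquad R_m=\langle o_m|(2i-L_m)^{-1}|o_m\rangle,
\label{Omega}
\end{equation}
where $\langle\cdot|\cdot\rangle$ is the Hermitian product on $S^5$. Each $R_m$ is a rational function of $\tau$, given in (\ref{Rm}).

To see how $R_m$ depends on $\tau$, let $\phi_m^\HD=P\phi_m^\HD$ solve $(2i-PAP)\phi_m^\HD=Po_m$, and let $r_m=Q(o_m+A\phi_m^\HD)$. Eliminating the range of $P$ gives
\begin{equation}
R_m=\langle o_m|\phi_m^\HD\rangle+\langle r_m|(1/\tau+{\cal K})^{-1}|r_m\rangle,\qquad
{\cal K}=2i-QAQ-QAP(2i-PAP)^{-1}PAQ .
\end{equation}
The first term equals $3i/(m^2-22)$. The matrix ${\cal K}$ is anti-Hermitian and independent of $\tau$. If its eigenvalues are $i\kappa_j$ and $r_m$ has the components $r_{mj}$ in its eigenbasis, then
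\begin{equation}
\frac{{\rm Re}\,R_m}{\tau}=\sum_j\frac{|r_{mj}|^2}{1+\kappa_j^2\tau^2}.
\end{equation}
This ratio decreases monotonically with $\tau$. Its limits for $\tau\to0$ and $\tau\to\infty$ are computed in Appendix~\ref{app:shell}:
\begin{equation}
\beta_m^\HD=\|r_m\|^2=\frac{(m^2-16)(13m^2-232)}{10(m^2-22)^2},\qquad
\beta_m^\CL=\frac{6(m^2-16)}{2m(m^2-16)-3(m^2+4)} .
\label{betas}
\end{equation}
The second formula holds for $m=6,10,14,\ldots$, and $\beta^\CL_m=0$ otherwise. Since $\eta_m=O(m^{-10})$ and $\|r_m\|$ is bounded, the series (\ref{Omega}) converges and the limits can be taken term by term.

Restoring $\omega$, we arrive at the damping law. To order $g^2$ and for every $\tau$,
\begin{equation}
\gamma_\CL\,g^2\omega^2\tau\le\Gamma\le\gamma_\HD\,g^2\omega^2\tau,
\label{bounds}
\end{equation}
with the sharp constants
\begin{equation}
\gamma_\CL=4\sum_m\eta_m\beta_m^\CL\approx4.05\times10^{-4},\qquad
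\gamma_\HD=4\sum_m\eta_m\beta_m^\HD\approx9.82\times10^{-4}.
\end{equation}
The shell $m=6$ dominates, with $\eta_6\approx1.011\times10^{-4}$. Its response (\ref{R6}) yields, with $\theta=\omega\tau$,
\begin{equation}
\Gamma=4\eta_6\,g^2\omega^2\tau\left[1+\frac{1725+9309\,\theta^2}{1225+30969\,\theta^2+129600\,\theta^4}+\delta(\theta)\right],\qquad0<\delta<0.02 .
\label{explicit}
\end{equation}
The bound on $\delta$ is the sum of $\eta_m\beta_m^\HD/\eta_6$ over $m\ge8$.

The scaling ansatz misses all of this damping, since $r_4=0$. This can also be checked directly in the equations of Ref.~\cite{WLP}. In a spherical trap their Hartree and Fock forces cancel at first order. In units of the ideal values, the radii $R_i$ and Fermi momenta $K_i$ thus obey $\ddot R_i/R_i=K_i^2/R_i^2-1$. We write $R_i=b\,e^{\Delta_i^R}$ and $K_i=b^{-1}e^{\Delta_i^K}$ with traceless deformations, whose local equilibrium value is $\Delta_i^K=\Delta_i/b$ with $\Delta_i=O(g)$. The linearized equations are
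\begin{equation}
\delta\ddot b=-4\delta b,\qquad
\delta\ddot\Delta^R=2(\delta\Delta^K-\delta\Delta^R),\qquad
\delta\dot\Delta^K+\delta\dot\Delta^R=-(\delta\Delta^K+\Delta\,\delta b)/\tau .
\end{equation}
They are solved by $\delta\Delta^R=-\delta\Delta^K=\Delta\,\delta b$, for which the collision term vanishes at all times. The departure from local equilibrium is then $O(g^2)$, and the damping in the scaling theory is only $O(g^4)$.

The growth of $\Gamma$ with $\tau$ is a resonance effect. The shells $m=6,10,\ldots$ contain free motions of frequency exactly $2\omega$. The breathing cloud modulates its own dipolar field and drives them, and only collisions limit their amplitude. Their frequencies are shifted at order $g$, so the expansion should be used for $g\omega\tau\ll1$. It does not describe the limit $\tau\to\infty$ at fixed $g$.

The law (\ref{bounds}) does not depend on having a single relaxation time. Let us replace $Q/\tau$ by any symmetric operator ${\cal C}$ with $Q/\tau_2\le{\cal C}\le Q/\tau_1$, for instance with rates depending on position or direction. Equation (\ref{mono}) is unchanged, and (\ref{phi}) gives ${\rm Re}\langle\Phi|\phi\rangle=\langle\phi|{\cal C}|\phi\rangle$.

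For the upper bound, let $\phi^\HD$ and $r$ be the sums of $\phi_m^\HD$ and $r_m$ with the coefficients of $\Phi$. Then $(2i-A+{\cal C})(\phi-\phi^\HD)=r$, so that $\langle\phi|{\cal C}|\phi\rangle\le\|Q\phi\|\,\|r\|$ and hence $\langle\phi|{\cal C}|\phi\rangle\le\tau_2\|r\|^2$. For the lower bound, any $\chi$ with $A\chi=2i\chi$ satisfies $\langle\chi|\Phi\rangle=\langle\chi|{\cal C}|\phi\rangle$. The Cauchy-Schwarz inequality gives
\begin{equation}
\langle\phi|{\cal C}|\phi\rangle\ge\tau_1\frac{|\langle\chi|\Phi\rangle|^2}{\|Q\chi\|^2}.
\end{equation}
Optimizing over the resonant vectors of Appendix~\ref{app:shell}, we obtain
\begin{equation}
\gamma_\CL\,g^2\omega^2\tau_1\le\Gamma\le\gamma_\HD\,g^2\omega^2\tau_2 .
\end{equation}

\subsection{Experimental Prospects}

For tilted or microwave-dressed dipoles at finite temperature, the first two terms of (\ref{main}) together with (\ref{ell}) give all dilation and scissors modes. They require only angular integrals, and their error is of order $g^2$.

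The monopole damping is a small effect, but collisions provide no background for it in a perfectly spherical trap. A residual anisotropy does provide one \cite{Colussi}. Expanding (\ref{main}) at $g=0$ gives $\Gamma=16\,\overline{\delta\omega^2}\,\tau$, where $\overline{\delta\omega^2}$ is the variance of the three trap frequencies. The dipolar term dominates if their relative spread is below about $0.005\,g$.

For $\epsilon_{\rm dd}=0.15$, the value quoted for erbium in Ref.~\cite{WLP}, the effect is negligible. For molecules with $\epsilon_{\rm dd}=1$, $\omega\tau=1$, and $\omega=2\pi\times100$~Hz, Eq.~(\ref{explicit}) gives $\Gamma\approx0.2\,{\rm s}^{-1}$. This is only an estimate at such a coupling. It is comparable to the residual rate of about $1/(7\,{\rm s})$ reached with a thermal atomic gas in a weaker trap \cite{Lobser}. Since the rate depends on the interaction only through $\tr{\sf C}^2$ and $\tau$, it could be identified by tuning the microwave fields.

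\section{Conclusion}\label{sec:con}

We have derived the exact dispersion relation of the relaxation-time Boltzmann-Vlasov equation for a trapped dipolar Fermi gas. It extends the result of Ref.~\cite{WLP} to scissors modes, arbitrary dipolar tensors, and finite temperatures, and it shows that the scaling ansatz is exact at first order in the interaction. At zero temperature we also determined the second order. For the monopole mode in a spherical trap it contains the whole leading damping, which the ansatz does not capture and which is proportional to $\tau$ within a factor of $2.5$ across the crossover.

Several questions remain. We have summed the second-order series only for this mode, and for anisotropic traps its terms still have to be evaluated. The regime $g\omega\tau\gtrsim1$ requires the full memory term of (\ref{main}). Finally, our results refer to the Hartree-Fock kinetic model. The correlation energy adds to the real frequency shift at order $g^2$ and should be included before that shift is compared with experiment.

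\begin{appendix}
\section{Computation of the Mean-Field Potentials}\label{app:pot}

The ideal density is a superposition of plane profiles,
\begin{equation}
(1-y^2)^{3/2}=\langle F_H(\e\cdot\y)\rangle_\e,\qquad
F_H(u)=\frac{d}{du}\left[u(1-u^2)^{3/2}\right]=(1-4u^2)\sqrt{1-u^2},
\end{equation}
where both functions are continued by zero. The wave vectors of each profile are parallel to $\omega\e$, so $\Phi_H[V]=n_c\langle V(\omega\e)F_H(\e\cdot\y)\rangle_\e$.

For the Fock term we integrate along rays starting from the point $\p$ on the local Fermi sphere. Half of the directions $\e$ enter the sphere, with chord length $2|\e\cdot\p|$. This gives $\Phi_F[V]=-n_c\langle V(\e)F_F(\e\cdot\q)\rangle_\e$ with $F_F(u)=4|u|^3$. For $V=\tilde V$ it reduces to $-n\tilde V(\p)/2$.

The Gegenbauer polynomials satisfy $C_{m-2}=T_m''/(2m)$, with $T_m$ the Chebyshev polynomial. Their squared norm with the weight $(1-u^2)^{3/2}$ is $\pi(m^2-1)/8$. After two integrations by parts, the coefficient of $C_{m-2}$ in either function $F$ is
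\begin{equation}
\frac{4}{\pi m(m^2-1)}\int_{-1}^1du\,T_m(u)\left[(1-u^2)^{3/2}F(u)\right]''.
\end{equation}
With $u=\cos\vartheta$ and even $m$, the integrals for $F_H$ and $F_F$ become
\begin{align}
\frac12\int_0^\pi d\vartheta\,(9\sin3\vartheta-15\sin5\vartheta)\cos m\vartheta&=\frac{48m^2}{(m^2-9)(m^2-25)},\\
\int_0^{\pi/2}d\vartheta\,(9\cos3\vartheta+15\cos5\vartheta)\cos m\vartheta&=-(-1)^{m/2}\frac{48m^2}{(m^2-9)(m^2-25)}.
\end{align}
This proves (\ref{shells}).

\section{Response of a Single Shell}\label{app:shell}

We consider the spherical trap with $\omega=1$ and a fixed even $m\ge4$. Only functions that transform like $\tilde V$ under rotations and inversion occur. In this sector we define
\begin{equation}
a=\langle\tilde V(\e)\,C_{m-2}(\e\cdot\y)\rangle_\e,\qquad
u=\langle\q\cdot\nabla_e\tilde V(\e)\;C_{m-2}'(\e\cdot\y)\rangle_\e,
\end{equation}
where $\nabla_e$ is the gradient on the unit sphere. Both lie in the shell $m$. Indeed, with $Z_\zeta=C_{m-2}(\zeta\cdot z)$ and $z=(\y,\q)$, the function $a$ is a superposition of the zonal harmonics $Z_{(\e,0)}$, and $u$ is a superposition of their tangential derivatives with respect to $\zeta$.

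A local equilibrium in the shell is fixed by its terms of highest degree. These are multiples of $(\y\cdot{\sf C}\y)y^{m-4}$, $(\q\cdot{\sf C}\y)y^{m-4}$, and, for $m\ge6$, $(\q\cdot\y)(\y\cdot{\sf C}\y)y^{m-6}$. The range of $P$ in this sector is therefore spanned by $a$, $Aa$, and $u$. Their independence for $m\ge6$ is confirmed by (\ref{Pres}) below.

We use the addition theorem $\langle Z_\zeta Z_{\zeta'}\rangle=(2/m)C_{m-2}(\zeta\cdot\zeta')$ and the Funk-Hecke formula \cite{DaiXu}. The free motion $e^{At}$ rotates $\zeta=(\e,{\bf j})$ into $(c\,\e+{\bf j}\sin t,\;c\,{\bf j}-\e\sin t)$, with $c=\cos t$. Up to the common factor $\langle\tilde V^2\rangle_\e/m^2$, we obtain
\begin{align}
\langle a\,e^{At}a\rangle&=I(c)\equiv\int_0^1d\mu\,P_2(\mu)T_m''(\mu c)=\frac{T_m'(c)}{c}-\frac{3m}{2c^3}\left[\frac{T_{m+1}(c)}{m+1}+\frac{T_{m-1}(c)}{m-1}\right],\label{I}\\
\langle u\,e^{At}a\rangle&=-6I\tan t,\label{ua}\\
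\langle u\,e^{At}u\rangle&=\frac{6(cI'+I)}{c^2}-36I\tan^2t=6\left[cI'+2I-4I\tan^2t-\frac{d}{dt}(I\tan t)\right].\label{uu}
\end{align}
To derive the last two lines, put $H(\mu)=T_m''(\mu c)$ with $\mu=\e\cdot\e'$, and let ${\bf j}=\nabla_e\tilde V$ and ${\bf j}'=\nabla_{e'}\tilde V$. The respective kernels are
\begin{equation}
-\tan t\;{\bf j}\cdot\nabla_eH,\qquad
c^{-2}H'\,{\bf j}\cdot{\bf j}'-\tan^2t\,({\bf j}\cdot\nabla_e)({\bf j}'\cdot\nabla_{e'})H .
\end{equation}
Each integration by parts on the sphere gives a factor 6. The Cartesian components of ${\bf j}$ have the angular momenta 1 and 3 with the weights $3/5$ and $2/5$. The term $H'\,{\bf j}\cdot{\bf j}'$ therefore contributes $6\int_0^1d\mu\,\mu^3H'=6(cI'+I)$.

Now write $e^{At}=\sum_ke^{ikt}\Pi_k$ with $k=-(m-2),-(m-4),\ldots,m-2$. We abbreviate $D=m^2-1$, $\nu=(m^2-k^2)/4$, and $\sigma=-(-1)^{(m-k)/2}$. In units of $2m/D$, the coefficients of $e^{ikt}$ are
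\begin{equation}
\begin{array}{c|c|c|c|c}
T_m''&T_m'/c&I&I\tan t&I\tan^2t\\\hline
\ D\nu\ &\ D(1+\sigma)/2\ &\ D(1+\sigma)/2-3\sigma\nu\ &\ -i\sigma k\nu\ &\ \sigma\nu(1-\nu)\
\end{array}
\end{equation}
The first entry is the standard Fourier series of $C_{m-2}$, and the second follows from $T_m'/c=2m\sin mt/\sin2t$. The others are verified by multiplying with $\cos^3t$ in (\ref{I}) and with $\cos t$ in the last two cases, which combines neighboring coefficients. Since $cI'=T_m''-T_m'/c-3I$, the coefficient of (\ref{uu}) is $6[\sigma\nu(D-2k^2)+D\nu-D(1+\sigma)]$.

We divide $a$ and $u$ by the norm of $a$ and introduce $b=(u-2Aa)/(2D)$. With $Z=2m(m^2-4)$ and $p_k=\langle a|\Pi_k|a\rangle$, the table gives
\begin{align}
\sigma=-1:&\quad p_k=\frac{3(m^2-k^2)}{Z},\qquad\Pi_kb=0,\label{odd}\\
\sigma=+1:&\quad p_k=\frac{m^2-4+3k^2}{Z},\qquad\langle b|\Pi_k|a\rangle=\frac{4ik}{Z},\qquad\langle b|\Pi_k|b\rangle=\frac{3(m^2-4)+k^2}{DZ}.\label{even}
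\end{align}
Elementary summations yield
\begin{gather}
\sum_{\sigma=-1}p_k=\frac12,\qquad\sum_{\sigma=-1}k^2p_k=\frac{m^2-16}{10},\qquad\omega_m^2\equiv\sum_kk^2p_k=\frac{m^2-10}{3},\nonumber\\
\sum_kk^4p_k=\frac{D^2}{5}-\frac{14D}{3}+33,\qquad\langle b|b\rangle=\frac{5}{6D},\qquad\langle b|A|a\rangle=-\frac13 .
\label{sums}
\end{gather}

According to (\ref{shells}), the Fock potential in the shell is $(-1)^{m/2}e^{A\pi/2}$ times the Hartree potential. On the range of $\Pi_k$ this factor is $-\sigma$. The two potentials thus cancel for $\sigma=1$ and add for $\sigma=-1$, so that up to an overall sign
\begin{equation}
o_m=\sqrt2\sum_{\sigma=-1}\Pi_ka .
\end{equation}
From $I(1)=m^2(m^2-4)/D$ and $n_c^2\langle\tilde V^2\rangle_\e=4g^2E_F^2/45$ we get $\eta_m=4c_m^2(m^2-4)/(45D)$, which is (\ref{eta}). The sum of the $\eta_m$ is $\langle\Phi_F^2\rangle/(gE_F)^2=\langle q^6\rangle/45=7/1440$.

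For $m\ge6$ let ${\sf b}=(a,Aa,b)$ and $G_f=\sum_k\Pi_k/(2i+1/\tau-ik)$. Since $2i-L=G_f^{-1}-P/\tau$,
\begin{equation}
R_m=\langle o_m|G_f|o_m\rangle+\langle o_m|G_f|{\sf b}\rangle\Big[\tau\langle{\sf b}|{\sf b}\rangle-\langle{\sf b}|G_f|{\sf b}\rangle\Big]^{-1}\langle{\sf b}|G_f|o_m\rangle .
\label{Rm}
\end{equation}
All entries of this $3\times3$ formula are finite sums over the weights (\ref{odd}) and (\ref{even}).

For $m=6$ these weights are represented in an orthonormal basis $\alpha_k,\alpha_k'$ with $k=0,2,4$, in which $A\alpha_k=k\alpha_k'$ and $A\alpha_k'=-k\alpha_k$, by
\begin{equation}
o_6=\alpha_2,\qquad a=\frac{\alpha_0+\sqrt6\,\alpha_2+\sqrt5\,\alpha_4}{\sqrt{12}},\qquad b\propto\sqrt3\,\alpha_0'+\sqrt7\,\alpha_4' .
\end{equation}
Solving the linear system gives
\begin{equation}
R_6=\frac{3i}{14}+\frac{2\tau}{7}\,\frac{295+1229\,i\tau-1260\,\tau^2}{35+237\,i\tau-360\,\tau^2},
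\label{R6}
\end{equation}
whose real part appears in (\ref{explicit}).

It remains to compute the two limits (\ref{betas}). In our sector $PAP$ has only the eigenvalues $0$ and $\pm i\omega_m$, and $\omega_m^2\neq4$ for all $m$. Hence $2i-PAP$ is invertible, and $Po_m=a/\sqrt2$ leads to
\begin{equation}
\phi_m^\HD=\frac{(2i+A)a}{\sqrt2\,(\omega_m^2-4)},\qquad
r_m=o_m-\sum_k\frac{(k^2-4)\,\Pi_ka}{\sqrt2\,(\omega_m^2-4)} .
\end{equation}
This gives $\langle o_m|\phi_m^\HD\rangle=3i/(m^2-22)$. With (\ref{sums}) we also find
\begin{equation}
\|r_m\|^2=1-\frac{3(D-35)}{5(D-21)}+\frac{9D^2-330D+3285}{10(D-21)^2}=\beta_m^\HD .
\end{equation}

For $\tau\to\infty$, degenerate perturbation theory gives $R_m/\tau\to\langle o_m|\Pi_2(\Pi_2Q\Pi_2)^{-1}\Pi_2|o_m\rangle$. The inverse exists, because no local equilibrium in the sector has the frequency 2. The vector $\Pi_2o_m$ vanishes unless $m=6,10,\ldots$, in which case its squared norm is $2p_2=3/m$. For these $m$ we have $\Pi_2b=0$, so the resonant vector $\Pi_2a$ is an eigenvector of $\Pi_2P\Pi_2$. The part of $Aa$ orthogonal to $b$ has the squared norm
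\begin{equation}
\omega_m^2-\frac{\langle b|A|a\rangle^2}{\langle b|b\rangle}=\frac{m^2-16}{5}.
\label{Pres}
\end{equation}
The eigenvalue is therefore $p_2[1+20/(m^2-16)]$, and
\begin{equation}
\beta_m^\CL=\frac3m\left[1-\frac{3(m^2+4)}{2m(m^2-16)}\right]^{-1},
\end{equation}
as stated in (\ref{betas}). For $m=6$ the two limits are $118/49$ and $1$, in agreement with (\ref{R6}).
\end{appendix}

\end{document}
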